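\documentclass[12pt]{article}

\usepackage{latexsym,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{Largeness in Deficiency 1 by Counting Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Button showed that a group with a deficiency 1 presentation having a
commutator among its relators is large, unless its abelianisation is
$\z\times\z$ and all of its finite quotients are abelian. We give a short
self-contained proof, by counting tori in finite covers of the presentation
complex and then writing down a homomorphism to a free group. The same count
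shows that a residually finite group of deficiency 1 which contains
$\z\times\z$ is large or virtually abelian.
\end{abstract}

\section{Introduction}

A finitely generated group is called large when one of its finite index
subgroups maps onto a non-abelian free group. The best known source of such
groups is the theorem of B.\,Baumslag and Pride \cite{bp}, which applies to
every finite presentation whose deficiency (the excess of generators over
relators) is at least 2. In deficiency 1 some further hypothesis is needed.
Gromov \cite{gr} and St\"ohr \cite{st} showed that it is enough for one
relator to be a proper power, and Button treated the case where one relator
is a commutator. His main theorem, \cite[Theorem 3.6]{but}, says that the
group is then $\z\times\z$, or large, or else a non-abelian group with
abelianisation $\z\times\z$ whose finite quotients are all abelian.

The proof in \cite{but}, an earlier form of which is in \cite{butmt}, is the
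only one known to us. It converts a theorem of Howie \cite{how} into a
criterion involving the Alexander polynomial, and this settles the case of
first Betti number at least 3. A second argument deals with torsion in the
abelianisation. In the remaining case a finite index subgroup with extra
homology is found, and the commutator is followed through several rounds of
Reidemeister-Schreier rewriting until a subgroup is reached which has both the
extra homology and a commutator relator.

Our proof asks just one question about the relator $[u,v]$: is there a proper
finite index subgroup containing both $u$ and $v$? If not, then every finite
quotient is generated by two commuting elements. If so, then the torus
defined by the relator has at least two preimages in the corresponding cover.
As the Euler characteristic is zero, a cover containing $c$ disjoint tori has
first Betti number at least $c+1$. Used once, this inequality provides a
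homomorphism onto $\z$ which kills $u$ and $v$. Used again, it shows that the
associated cyclic covers have unbounded first Betti number, and largeness
follows. We need nothing beyond covering spaces, cellular homology and the
fact that subgroups of free groups are free.

In Section 2 we prove the criterion used in the last step. The statement is
not new: it is a form of Howie's result, and it is contained in theorems of
Lackenby \cite{lacdet} and Koberda \cite{kob}. We give a direct proof, which
combines the idea of Baumslag and Pride that a long cyclic cover can be cut at
bounded cost with the use of disjoint cocycles as in
\cite[Section 3]{lactau}.

In Section 3 we prove Button's theorem. There are two precedents for the
count. Boundary tori play a similar part in proofs that cusped 3-manifolds
have large fundamental group; see \cite{clr} and \cite{kob}. Closer still is
\cite[Section 5]{butrk}, where Button starts from a relator $tat^{-1}a^{-d}$
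and passes to a proper finite index subgroup containing $t$ and $a$, so as to
have two relators which vanish in mod $p$ homology. Our first use of the
inequality is the analogue of that step for a commutator.

Section 4, which is not needed for the main theorem, replaces the commutator
relator by an arbitrary $\z\times\z$ subgroup when the group is residually
finite. We have not seen this extension elsewhere. It includes the principal
application in \cite{but}, which is to mapping tori of free group
endomorphisms.

\section{Largeness from Cyclic Covers}

In our 2-complexes the edges are oriented and the 2-cells are attached along
closed edge paths. A function on the edges is extended to edge paths by
summing with signs. It is a cocycle if it vanishes on the boundary path of
every 2-cell, and its cohomology class is then the homomorphism that it
induces on the fundamental group. We write $\beta_i$ for the $i$th rational
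Betti number.

\begin{prop}
Let $Y$ be a finite connected 2-complex, let $\chi:\pi_1(Y)\rightarrow\z$ be a
surjective homomorphism and let $Y_k$ be the $k$-fold cover corresponding to
$\chi^{-1}(k\z)$. If the numbers $\beta_1(Y_k)$ are unbounded then $\pi_1(Y)$
is large.
\end{prop}
\begin{proof}
We find two cocycles $\xi,\eta$ on some $Y_k$ which are independent in
cohomology and are such that no 2-cell meets the supports of both.

Represent $\chi$ by an integer cocycle $\omega$. Put $m=\sum_e|\omega(e)|$,
summed over the edges of $Y$, and let $l$ be the total length of the boundary
paths of the 2-cells of $Y$. The vertices of $Y_k$ are the pairs $(p,i)$ with
$p$ a vertex of $Y$ and $0\leq i<k$. An edge $e$ from $p$ to $q$ has a lift
$(e,i)$ running from $(p,i)$ to $(q,j)$, where $j\equiv i+\omega(e)$ mod $k$.
Let the integer $\xi(e,i)$ be the carry in this addition:
\[i+\omega(e)=j+k\,\xi(e,i).\]
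On summing along a closed path in $Y_k$ the terms $i$ and $j$ cancel. Thus
$\xi$ is a cocycle, and it represents the non-zero class $\chi/k$. For each
$e$ at most $|\omega(e)|$ values of $i$ produce a carry, so $\xi$ is non-zero
on at most $m$ edges. Call a 2-cell of $Y_k$ marked if its boundary uses one
of these edges. Each edge lies on at most $l$ 2-cells and each 2-cell has at
most $l$ edges, so at most $ml^2$ edges lie on marked 2-cells.

Now choose $k$ with $\beta_1(Y_k)\geq ml^2+2$, and take $ml^2+2$ rational
cocycles on $Y_k$ which are independent in cohomology. Within their span,
those vanishing on every edge of every marked 2-cell form a subspace of
dimension at least 2. This subspace therefore contains a cocycle $\eta$ whose
class is not a multiple of that of $\xi$, and we scale $\eta$ to have integer
values.

Label each edge $f$ of $Y_k$ by the element $x^{\xi(f)}y^{\eta(f)}$ of the
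free group $F(x,y)$. Around a marked 2-cell all the labels are powers of $x$,
and around any other 2-cell they are all powers of $y$. Either way their
product is trivial, as $\xi$ and $\eta$ are cocycles, so the labels define a
homomorphism $\pi_1(Y_k)\rightarrow F(x,y)$. Following it by the exponent sums
of $x$ and of $y$ gives the independent classes of $\xi$ and $\eta$. Hence its
image is not cyclic, and so is a non-abelian free group.
\end{proof}

\section{Commutator Relators}

The 2-complex of a deficiency 1 presentation has Euler characteristic zero.
This enters only through the following count, which in this section will be
applied with $T$ a torus.

\begin{lem}
Let $X$ be a finite connected 2-complex of Euler characteristic zero and let
$T$ be a connected subcomplex carrying a non-zero rational 2-cycle. If the
preimage of $T$ in a finite connected cover $Y$ of $X$ has $c$ components then
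$\beta_1(Y)\geq c+1$.
\end{lem}
\begin{proof}
Each component is a finite cover of $T$, so it carries the non-zero 2-cycle in
which every cell is given the coefficient of its image. These $c$ cycles have
disjoint supports and there are no 3-cells, so $\beta_2(Y)\geq c$. But $Y$
also has Euler characteristic zero, which says that
$\beta_1(Y)=1+\beta_2(Y)$.
\end{proof}

We write $G'$ for the commutator subgroup of $G$ and $R_G$ for the
intersection of its finite index subgroups. The exceptional groups in the
theorem are named in \cite{but} as follows.

\begin{defn}
A finitely generated group $G$ is {\bf NARA} (non-abelian residually
abelianised) if $R_G=G'\neq 1$.
\end{defn}

\begin{thm}[Button]
Let $G$ be given by a deficiency 1 presentation in which some relator is the
commutator $[u,v]$ of two words in the generators. Then precisely one of the
following holds:\\
(i) $G\cong\z\times\z$;\\
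(ii) $G$ is NARA and $G/G'\cong\z\times\z$;\\
(iii) $G$ is large.\\
Moreover $G$ is large as soon as it has a finite index subgroup whose
abelianisation is not $\z\times\z$.
\end{thm}
\begin{proof}
Adding two new generators, with two relators setting them equal to $u$ and
$v$, does not alter the deficiency. So, as in \cite{but}, we may take $u$ and
$v$ to be distinct generators. In the presentation complex $X$ their two edges
and the 2-cell of $[u,v]$ then form a torus $T$.

First suppose that $u$ and $v$ lie in a proper finite index subgroup $H$, and
let $Y$ be the corresponding cover of $X$. Then $T$ lifts homeomorphically to
a torus $T_0$ through the base point of $Y$. This is a component of the
preimage of $T$, and it is not the only one because $Y$ has more than one
sheet. So $\beta_1(H)\geq 3$ by Lemma 3.1, and hence there is a surjection
$\chi:H\rightarrow\z$ with $\chi(u)=\chi(v)=0$. The preimage of $T_0$ in the
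associated cyclic cover $Y_k$ consists of $k$ disjoint tori, so
$\beta_1(Y_k)\geq k+1$ by Lemma 3.1 again. By Proposition 2.1, $H$ is large
and therefore so is $G$.

Now suppose that no proper finite index subgroup contains both $u$ and $v$.
Then these two commuting elements generate every finite quotient of $G$, so
$G'\leq R_G$. They also generate $G/G'$, because a proper subgroup of a
finitely generated abelian group lies in a proper subgroup of finite index. As
$\beta_1(G)\geq 2$, by Lemma 3.1 with $Y=X$, we get $G/G'\cong\z\times\z$. For
any finite index subgroup $H$ the finitely generated abelian group $H/H'$ is
residually finite, so
\[G'\leq R_G\leq H'\leq G'.\]
Thus $R_G=G'$, and we have (i) or (ii) according as $G$ is abelian or not.
Also $H/H'=H/G'$ has finite index in $G/G'$, so it is isomorphic to
$\z\times\z$. This gives the last assertion. It also shows that $G$ is not
large here, since a large group has a finite index subgroup mapping onto the
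free group of rank 3.
\end{proof}

Note: the proof shows that $G$ is large if and only if some proper finite
index subgroup contains $u$ and $v$. Case (ii) does occur, an example from
\cite{but} being the free product of $\z\times\z$ with Higman's 4 generator 4
relator group which has no proper finite index subgroups.

\section{Residually Finite Groups}

Lemma 3.1 does not require $T$ to be a torus, and in a residually finite group
any $\z\times\z$ subgroup leads to a suitable $T$ in a finite cover. To see
this we use two standard arguments, both included below: maximal abelian
subgroups are intersections of finite index subgroups (compare \cite{long}),
and finite subcomplexes of the corresponding cover therefore embed in finite
covers (as in \cite{sc}).

\begin{thm}
A residually finite group $G$ which has a deficiency 1 presentation and
contains $\z\times\z$ is large or virtually abelian.
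\end{thm}
\begin{proof}
Let $A$ be a maximal abelian subgroup containing $\z\times\z$. If $g\notin A$
then $[g,a]\neq 1$ for some $a\in A$. This commutator survives in a finite
quotient $G/N$, so $g\notin AN$. Thus $A$ is an intersection of finite index
subgroups. Assuming that $G$ is not virtually abelian, we can write $A$ as the
intersection of a strictly descending chain $H_0>H_1>\ldots$ of them. Let
$X_A$ and $X_i$ be the covers of the presentation complex corresponding to $A$
and $H_i$.

A $K(A,1)$ is obtained from $X_A$ by adding cells of dimension at least 3, so
$H_2(X_A;\q)$ surjects to $H_2(A;\q)$. For an abelian group the latter is
$\Lambda^2(A\otimes\q)$ by \cite[V.6.4]{br}, and here this is non-zero. Hence
some finite connected subcomplex $T$ of $X_A$ carries a non-zero 2-cycle. The
vertices of $T$ are finitely many cosets of $A$, so they have distinct images
in $X_i$ for all large $i$, and then $T$ embeds in $X_i$ by uniqueness of
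lifts. After discarding the start of the chain, we may assume that $T$ maps
isomorphically onto a subcomplex $T_i$ of $X_i$ for every $i$.

Let $c_i$ be the number of components of the preimage of $T_0$ in $X_i$, one
of which is $T_i$. Each has at least one component above it in $X_{i+1}$, and
$T_i$ has at least two because $T_{i+1}$ occupies only one sheet. So
$c_{i+1}>c_i$, and by Lemma 3.1 we can fix $i$ with
$\beta_1(X_i)>\beta_1(T)$. There is then a surjection
$\chi:H_i\rightarrow\z$ vanishing on all loops in $T_i$. The preimage of $T_i$
in the associated $k$-fold cyclic cover has $k$ components, so $H_i$ is large
by Lemma 3.1 and Proposition 2.1.
\end{proof}

The mapping torus of an endomorphism $\theta$ of the free group $F$ on
$x_1,\ldots,x_n$ is the group with the deficiency 1 presentation
\[\langle x_1,\ldots,x_n,t\,|\,tx_1t^{-1}=\theta(x_1),\ldots,
tx_nt^{-1}=\theta(x_n)\rangle.\]
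Borisov and Sapir \cite{bs} proved that it is residually finite whenever
$\theta$ is injective. Like the original, our proof of
\cite[Corollary 4.6]{but} relies on their theorem, but there is no longer any
need to construct a finite index subgroup with a commutator relator.

\begin{co}[Button]
Let $G$ be the mapping torus of an endomorphism $\theta$ of a finitely
generated free group $F$. If $G$ contains $\z\times\z$ then it is large,
$\z\times\z$ or the Klein bottle group.
\end{co}
\begin{proof}
As observed in \cite{kap}, we may assume that $\theta$ is injective. Indeed
the ranks of the free groups $\theta^i(F)$ are eventually constant, so by the
Hopf property the kernels of the $\theta^i$ stabilise at some subgroup $K$.
Then $K$ is trivial in $G$, and $\theta$ induces an injective endomorphism of
the free group $F/K$ with the same mapping torus.

Now $F$ embeds in $G$, and by \cite{bs} and Theorem 4.1 we are finished unless
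$G$ is virtually abelian. In that case $F$ is cyclic, and it is non-trivial as
$G\not\cong\z$, so $G=\langle x,t\,|\,txt^{-1}=x^d\rangle$. For some $r\geq 1$
the elements $t^r$ and $x^r$ commute, which gives $d^r=1$ and so $d=\pm 1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bp} B.\,Baumslag and S.\,J.\,Pride, {\it Groups with two more
generators than relators}, J. London Math. Soc. (2) {\bf 17} (1978) 425--426.

\bibitem{bs} A.\,Borisov and M.\,Sapir, {\it Polynomial maps over finite
fields and residual finiteness of mapping tori of group endomorphisms},
Invent. Math. {\bf 160} (2005) 341--356.

\bibitem{br} K.\,S.\,Brown, {\it Cohomology of Groups}, Graduate Texts in
Mathematics 87, Springer-Verlag, New York, 1982.

\bibitem{butmt} J.\,O.\,Button, {\it Large mapping tori of free group
endomorphisms}, arXiv:math/0511715 (2005).

\bibitem{but} J.\,O.\,Button, {\it Large groups of deficiency 1}, Israel J.
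Math. {\bf 167} (2008) 111--140; arXiv:0710.1586.

\bibitem{butrk} J.\,O.\,Button, {\it Rank 1 phenomena for groups of positive
deficiency}, arXiv:2510.15469 (2025).

\bibitem{clr} D.\,Cooper, D.\,D.\,Long and A.\,W.\,Reid, {\it Essential closed
surfaces in bounded 3-manifolds}, J. Amer. Math. Soc. {\bf 10} (1997)
553--563.

\bibitem{gr} M.\,Gromov, {\it Volume and bounded cohomology}, Inst. Hautes
\'Etudes Sci. Publ. Math. {\bf 56} (1982) 5--99.

\bibitem{how} J.\,Howie, {\it Free subgroups in groups of small deficiency},
J. Group Theory {\bf 1} (1998) 95--112.

\bibitem{kap} I.\,Kapovich, {\it A remark on mapping tori of free group
endomorphisms}, preprint (2002).

\bibitem{kob} T.\,Koberda, {\it Alexander varieties and largeness of finitely
presented groups}, arXiv:1205.0184 (2012).

\bibitem{lactau} M.\,Lackenby, {\it Large groups, Property $(\tau)$ and the
homology growth of subgroups}, arXiv:math/0509036 (2005).

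\bibitem{lacdet} M.\,Lackenby, {\it Detecting large groups},
arXiv:math/0702571 (2007).

\bibitem{long} D.\,D.\,Long, {\it Immersions and embeddings of totally
geodesic surfaces}, Bull. London Math. Soc. {\bf 19} (1987) 481--484.

\bibitem{sc} P.\,Scott, {\it Subgroups of surface groups are almost
geometric}, J. London Math. Soc. (2) {\bf 17} (1978) 555--565.

\bibitem{st} R.\,St\"ohr, {\it Groups with one more generator than relators},
Math. Z. {\bf 182} (1983) 45--47.

\end{thebibliography}

\end{document}
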